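\documentclass{amsart}
\usepackage{amsthm,amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\HH}{\mathcal H}
\newcommand{\Fer}{\mathrm{Fer}}
\newcommand{\GCD}{\mathrm{GCD}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Asym}{\mathrm{Asym}}
\newcommand{\key}{\mathrm{key}}
\newcommand{\End}{\mathrm{End}}

\title{Cyclotomic Hecke algebras and their models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A model of a semisimple algebra is a module containing every irreducible module exactly once. An explicit model with a basis indexed by absolute involutions is constructed for the Ariki--Koike algebra. More generally, a model defined over the ring of parameters is constructed for the Hecke algebra of every involutory reflection group $G(r,p,n)$. This solves, for these groups, a problem of Adin, Postnikov and Roichman and of Marberg. A model is also obtained for the remaining groups $G(r,p,n)$ when $q\neq1$.
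\end{abstract}
\maketitle

\section{Introduction}

A \emph{model} (or Gelfand model) of a finite group, or of a split semisimple algebra, is a module in which every irreducible module has multiplicity one. The search for natural models goes back to Bernstein, Gelfand and Gelfand \cite{BGG}. Models spanned by involutions are known for symmetric groups \cite{APR1,IRS,K} and for wreath products \cite{APR2,B}. Caselli \cite{Ca} proved that the dimension of a model of the reflection group $G(r,p,n)$ equals its number of absolute involutions exactly when $\GCD(p,n)\leq2$. He called these groups \emph{involutory} and gave a model for each of them.

Adin, Postnikov and Roichman \cite{APR1} deformed their model of the symmetric group to a model of its Iwahori--Hecke algebra. Marberg \cite{Ma}, echoing a question at the end of \cite{APR2}, asked whether this can be done for other complex reflection groups. The sum of all seminormal representations is of course a model, but its matrices have poles and it has no visible relation with involutions. One wants a module spanned by involutions and defined for all values of the parameters. Marberg and Zhang \cite{MZ} found such modules for the classical Weyl groups other than $D_{2m}$, using the quasiparabolic sets of Rains and Vazirani \cite{RV}, and Zhang \cite{Z} has recently studied quasiparabolic models for finite Coxeter groups. These methods rely on a Coxeter length function. To our knowledge the problem has remained open for the non-real groups, already for $G(3,1,n)$.

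We solve it for all involutory groups $G(r,p,n)$, using two ideas from \cite{Ca}. The first is to choose a basis of colored involutions on which the diagonal matrices act diagonally, so that the colors are only permuted. The colors can then label the roots of the cyclotomic relation, and we obtain closed formulas for a model of the Ariki--Koike algebra (Theorem \ref{wreath}). The second is that, on passing to $G(r,p,n)$, the part of the model which is missed by the symmetric matrices is supplied by the antisymmetric ones. We deform both parts by means of a single set of relations, and prove that the resulting module is free over any ring of parameters and is a model in the semisimple case (Theorem \ref{main}). For the non-involutory groups we get a model when $q\neq1$ (Theorem \ref{all}), without a distinguished basis. The exceptional reflection groups are not considered.

Some further ingredients are borrowed. Our formula for the generator $T_0$ is adapted from the action on tensor space of Sakamoto and Shoji \cite{SS}. The splitting of a diagram into even columns and a horizontal strip comes from \cite{IRS}, and the Clifford theory from \cite{Ar2,RR}. For groups, the fact that the symmetric matrices give exactly one half of each split representation was conjectured in \cite{Ca} and proved by Caselli and Fulci \cite{CF}.

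Notation and known results are fixed in \S\ref{notation}. Wreath products are treated on their own in \S\ref{wp}, since the formulas are simplest there. The symmetric and antisymmetric modules are introduced and decomposed in \S\ref{sa}, and \S\ref{models} assembles them into models. We close with a conjecture on non-semisimple parameters.

\section{Notation and preliminaries}\label{notation}

Fix positive integers $r,p,n$ with $p\mid r$, and let $\zeta=e^{2\pi i/r}$. The group $G(r,n)=G(r,1,n)$ consists of the $n\times n$ monomial matrices whose non-zero entries are powers of $\zeta$. An element $g$ has an underlying permutation $|g|\in S_n$ and \emph{colors} $z_i(g)\in\{0,\dots,r-1\}$, the non-zero entry of row $i$ being $\zeta^{z_i(g)}$. The subgroup $G(r,p,n)$ is defined by $\sum z_i(g)\equiv0\bmod p$, and its \emph{dual} is $G(r,p,n)^*=G(r,n)/\langle\zeta^{r/p}\rangle$.

An \emph{absolute involution} is an element $v$ with $v\bar v=1$. Those of $G(r,n)$ are the symmetric matrices. We denote their set by $I(r,n)$ and think of them as involutions in $S_n$ with a color on each cycle. Those of $G(r,p,n)^*$ are the classes of symmetric matrices and, if $p$ is even, of antisymmetric matrices \cite[Lemma 4.2]{Ca}. Let $s_0=\mathrm{diag}(\zeta,1,\dots,1)$ and $s_i=(i,i+1)$.

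\begin{thm}[{\cite[Theorem 3.2]{Ca}}]\label{caselli}
The complex vector space with basis $C_v$, $v\in I(r,n)$, is a model of $G(r,n)$ under the action
\[
s_0C_v=\zeta^{z_1(v)}C_v,\qquad
s_iC_v=\begin{cases}-C_v&\text{if }|v|(i)=i+1,\\ C_{s_ivs_i}&\text{otherwise}\end{cases}\quad(i\geq1).
\]
\end{thm}

Let $R$ be a commutative ring, $q\in R$ a unit, and $f\in R[t]$ a monic polynomial of degree $r$ whose constant term is a unit. The \emph{Ariki--Koike algebra} $\HH_n$ has generators $T_0,\dots,T_{n-1}$ and relations
\begin{gather*}
f(T_0)=0,\qquad T_0T_1T_0T_1=T_1T_0T_1T_0,\qquad T_iT_j=T_jT_i\quad(|i-j|\geq2),\\
(T_i-q)(T_i+1)=0,\qquad T_iT_{i+1}T_i=T_{i+1}T_iT_{i+1}\quad(i\geq1).
\end{gather*}
For $R=\mathbb C$, $q=1$ and $f=t^r-1$ it is the group algebra of $G(r,n)$. Let $\HH_m$ be the subalgebra generated by $T_0,\dots,T_{m-1}$, with $\HH_0=R$. Put $X_1=T_0$ and $X_{i+1}=q^{-1}T_iX_iT_i$. The $X_i$ commute with each other, both $X_j$ and $T_j$ commute with $\HH_{j-1}$, and for a polynomial $g$ in the $X_j$ and $i\geq1$ we have
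\begin{equation}\label{bern}
T_ig=(s_ig)T_i+(q-1)X_{i+1}\frac{g-s_ig}{X_{i+1}-X_i}.
\end{equation}
If $g$ has degree less than $r$ in each variable, so does the last term.

\begin{thm}[\cite{AK}]\label{basis}
The elements $T_wX_1^{a_1}\cdots X_m^{a_m}$, with $w\in S_m$ and $0\leq a_i<r$, form an $R$-basis of $\HH_m$.
\end{thm}

This is usually stated for split $f$. The general case follows because $f$ splits over an extension of $R$ which is free as an $R$-module.

Write $[d]=(q^d-1)/(q-1)$, regarded as a Laurent polynomial in $q$. We say that the parameters are \emph{regular} if $R=K$ is a field, $f=\prod_{a=0}^{r-1}(t-Q_a)$ with $Q_a\in K$, and
\[
\Delta=\prod_{d=1}^n[d]\ \prod_{a\neq b}\ \prod_{|d|<n}(q^dQ_a-Q_b)\neq0.
\]
For split $f$ this is equivalent to the semisimplicity of $\HH_n$ \cite{Ar1}.

Let $\Fer(r,n)$ be the set of $r$-tuples $\mu=(\mu^{(a)})_{a\in\mathbb Z/r\mathbb Z}$ of Ferrers diagrams with $n$ cells in total. A cell $\alpha$ in row $i$ and column $j$ of $\mu^{(a)}$ has \emph{content} $j-i$ and \emph{residue} $x(\alpha)=Q_aq^{j-i}$. We write $\alpha\leq\beta$ if the two cells are in the same diagram and $\alpha$ is weakly north-west of $\beta$. A \emph{standard tableau} is a listing $P(1),\dots,P(n)$ of the cells which is compatible with this order. The listing $s_iP$, obtained by exchanging $P(i)$ and $P(i+1)$, is standard if and only if these cells are incomparable. For cells $\alpha,\beta$ that are incomparable or adjacent, put
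\[
A(\alpha,\beta)=\frac{(q-1)x(\beta)}{x(\beta)-x(\alpha)},\qquad B(\alpha,\beta)=1+A(\alpha,\beta).
\]
If the cells lie in the same diagram, $A(\alpha,\beta)$ is read as $q^d/[d]$, where $d$ is the content of $\beta$ minus that of $\alpha$. This covers the case $q=1$.

\begin{thm}[\cite{AK,Ar1}; normalization as in \cite{RR}]\label{semi}
Let the parameters be regular. For $\mu\in\Fer(r,n)$ let $V_\mu$ have a basis $e_P$ indexed by the standard tableaux of shape $\mu$, and put $e_P=0$ for non-standard $P$. The formulas
\begin{align*}
X_ie_P&=x(P(i))\,e_P,\\
T_ie_P&=A(P(i),P(i+1))\,e_P+B(P(i),P(i+1))\,e_{s_iP}\qquad(i\geq1)
\end{align*}
make $V_\mu$ an $\HH_n$-module, and $\HH_n\cong\prod_\mu\End(V_\mu)$.
\end{thm}

Note that $A(\alpha,\beta)=q$ if $\beta$ is immediately to the right of $\alpha$, and $A(\alpha,\beta)=-1$ if it is immediately below. For incomparable cells we have
\begin{equation}\label{AB}
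A(\alpha,\beta)+B(\beta,\alpha)=q,\qquad B(\alpha,\beta)\neq0.
\end{equation}
To see the second statement, observe that within one diagram $B=[d+1]/[d]$ with $2\leq|d|\leq n-1$. For different diagrams the numerator of $B$ is $qx(\beta)-x(\alpha)$, and the two contents differ by at most $n-2$.

If $r$ is even, call $\mu$ \emph{doubled} when $\mu^{(a+r/2)}=\mu^{(a)}$ for all $a$. By the Robinson--Schensted correspondence, the degrees of the irreducible characters of $S_m$ add up to the number of involutions and their squares add up to $m!$. Hence
\begin{equation}\label{count}
\sum_{\mu}\dim V_\mu=|I(r,n)|,\qquad
\sum_{\mu\text{ doubled}}\dim V_\mu=\frac{n!}{k!}\Big(\frac r2\Big)^k=r^k(2k-1)!!,
\end{equation}
where $n=2k$ in the second formula.

\section{The case of wreath products}\label{wp}

In this section $R$ is arbitrary and $f=\prod_{a=0}^{r-1}(t-Q_a)$ with $Q_a\in R$. Let
\[
M=\bigoplus_{v\in I(r,n)}R\,C_v.
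\]
For $v\in I(r,n)$ we set $\key_i(v)=(z_i(v),|v|(i))$ if $|v|(i)\neq i$, and $\key_i(v)=(z_i(v),\infty)$ otherwise. Keys are ordered lexicographically. For $i\geq1$ define $T_iC_v=-C_v$ if $|v|(i)=i+1$, and in all other cases
\begin{equation}\label{Ti}
T_iC_v=\begin{cases}
qC_v&\text{if }\key_i(v)=\key_{i+1}(v),\\
C_{s_ivs_i}&\text{if }\key_i(v)<\key_{i+1}(v),\\
qC_{s_ivs_i}+(q-1)C_v&\text{if }\key_i(v)>\key_{i+1}(v).
\end{cases}
\end{equation}
We also define
\[
S_iC_v=\begin{cases}qC_{s_ivs_i}&\text{if }z_i(v)>z_{i+1}(v),\\T_iC_v&\text{otherwise,}\end{cases}
\qquad \Omega\, C_v=Q_{z_1(v)}C_v,
\]
and
\begin{equation}\label{T0}
T_0=T_1^{-1}\cdots T_{n-1}^{-1}S_{n-1}\cdots S_1\Omega,
\end{equation}
where $T_i^{-1}$ stands for $q^{-1}(T_i-q+1)$.

\begin{thm}\label{wreath}
These operators make $M$ an $\HH_n$-module. For $R=\mathbb C$, $q=1$ and $Q_a=\zeta^a$ they are the operators of Theorem \ref{caselli}. For all regular parameters $M$ is a model of $\HH_n$.
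\end{thm}

\begin{exa}
Let $n=2$ and write $C_{ab}$ for the vector indexed by $\mathrm{diag}(\zeta^a,\zeta^b)$. If $a>b$, then $T_1C_{ba}=C_{ab}$, $T_0C_{ba}=Q_bC_{ba}$ and $T_0C_{ab}=Q_aC_{ab}-(q-1)Q_aC_{ba}$.
\end{exa}

We check the defining relations in three lemmas.

\begin{lem}\label{typeA}
The operators $T_1,\dots,T_{n-1}$ satisfy the relations of $\HH_n$ not involving $T_0$.
\end{lem}
\begin{proof}
Unless $|v|(i)=i+1$, conjugation by $s_i$ exchanges the keys in positions $i$ and $i+1$. The quadratic relation follows.

Let $|i-j|\geq2$. Suppose that $|v|$ maps $\{i,i+1\}$ onto $\{j,j+1\}$ and that these four positions have the same color. Then $s_ivs_i=s_jvs_j$, and $T_i$ and $T_j$ agree on the span of $C_v$ and $C_{s_ivs_i}$, which they preserve. For all other $v$, conjugation by $s_j$ does not change the case of the definition of $T_i$ that applies, and the same holds with $i$ and $j$ exchanged. So $T_iT_j=T_jT_i$.

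For the braid relation consider the orbit of $v$ under $\langle s_i,s_{i+1}\rangle$, and let $J=\{i,i+1,i+2\}$. If $J$ contains no $2$-cycle of $|v|$, the orbit is identified with the set of rearrangements of the three keys in $J$. Then \eqref{Ti} is the usual action of the Hecke algebra of $S_3$ on words, that is, on a $q$-permutation module \cite{DJ}.

If $J$ contains a $2$-cycle, of color $a$, the key of the third position is either larger than all $(a,l)$ with $l\in J$, or smaller than all of them. In the first case the orbit has three elements $v_1,v_2,v_3$, with
\[
T_iC_{v_1}=-C_{v_1},\quad C_{v_2}=T_{i+1}C_{v_1},\quad C_{v_3}=T_iC_{v_2},\quad T_{i+1}C_{v_3}=-C_{v_3}.
\]
With the quadratic relations, these are the formulas for the module induced from the character $T_i\mapsto-1$. The second case is the same with $T_i$ and $T_{i+1}$ exchanged.
\end{proof}

For a word $c=(c_1,\dots,c_n)$ let $M_c$ be the span of the $C_v$ with $z_i(v)=c_i$ for all $i$, and let $m_a$ be the number of letters of $c$ equal to $a$. Such a $v$ amounts to an involution in $S_{m_a}$ for each color $a$, obtained by numbering the positions of color $a$ from left to right. So
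\[
M_c=U_{m_0}\otimes\cdots\otimes U_{m_{r-1}},
\]
where $U_m$ is the module of Lemma \ref{typeA} for $r=1$ and $n=m$. Write $T^{(a)}_k$ for $T_k$ acting on the factor of color $a$. Under these identifications $T_i$ acts on $M_c$ as follows:
\begin{itemize}
\item as $T_k^{(a)}$, if $i$ and $i+1$ are the $k$-th and $(k+1)$-st positions of color $a$;
\item as the identity map $M_c\to M_{s_ic}$, if $c_i<c_{i+1}$;
\item as $q$ times this map plus $q-1$ times the identity of $M_c$, if $c_i>c_{i+1}$.
\end{itemize}

\begin{lem}\label{typeB}
We have $T_0T_i=T_iT_0$ for $i\geq2$, and $T_0T_1T_0T_1=T_1T_0T_1T_0$.
\end{lem}
\begin{proof}
Assume $n\geq2$. The element $\rho=T_{n-1}\cdots T_1$ satisfies the braid group identities
\begin{equation}\label{rot}
\rho\, T_{i+1}=T_i\,\rho\quad(1\leq i\leq n-2),\qquad\rho^2T_1=T_{n-1}\rho^2.
\end{equation}
We claim that they also hold with $\pi=S_{n-1}\cdots S_1\Omega$ in place of $\rho$. If $c_1=a$, then $\pi$ maps $M_c$ to $M_{(c_2,\dots,c_n,c_1)}$ by the operator
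\[
\pi_a=Q_a\,q^{m_0+\dots+m_{a-1}}\,T^{(a)}_{m_a-1}\cdots T^{(a)}_1 .
\]
This operator acts on the factor of color $a$ only, and is the same for all rearrangements of $c$ beginning with $a$. So $\pi T_{i+1}=T_i\pi$ holds on $M_c$ if $c_{i+1}\neq c_{i+2}$, or if $c_{i+1}=c_{i+2}\neq a$. If $c_{i+1}=c_{i+2}=a$, it is the first identity of \eqref{rot} in $U_{m_a}$. Similarly, $\pi^2T_1=T_{n-1}\pi^2$ follows from $\pi_{c_1}\pi_{c_2}=\pi_{c_2}\pi_{c_1}$ if $c_1\neq c_2$, and from the second identity of \eqref{rot} in $U_{m_a}$ if $c_1=c_2$. This proves the claim.

Since $T_0=\rho^{-1}\pi$, it commutes with $T_2,\dots,T_{n-1}$. Therefore
\[
\pi^2=\rho\, T_0\,(T_{n-1}\cdots T_2)\,T_1T_0=\rho^2\,T_1^{-1}\,T_0T_1T_0 .
\]
Now $\rho^{-2}\pi^2$ commutes with $T_1$, and hence so does $T_0T_1T_0$.
\end{proof}

\begin{lem}\label{cyclo}
We have $f(T_0)=0$.
\end{lem}
\begin{proof}
The description of $T_i$ above gives the following fact.
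\begin{itemize}
\item[$(*)$] $T_i^{-1}$ maps $M_c$ into the sum of the $M_{c'}$ with $c'_i\leq c_{i+1}$.
\end{itemize}
Put $Y_n=1$ and $Y_i=T_i^{-1}Y_{i+1}S_i$. We show by descending induction on $i$ that, for $y\in M_c$, the vector $Y_iy-y$ lies in the sum of the $M_{c'}$ with $c'_i<c_i$.

We have $S_iy\in M_{s_ic}$. Also $S_iy=T_iy$ unless $c_{i+1}<c_i$, in which case $S_iy=T_iy-(q-1)y$. By induction, $Y_{i+1}S_iy=T_iy+y'$, where $y'$ lies in the sum of the $M_{c'}$ with $c'_{i+1}<c_i$. Applying $T_i^{-1}$ and using $(*)$ completes the induction.

Since $T_0=Y_1\Omega$, the operator $T_0-Q_a$ maps the sum of the $M_c$ with $c_1\leq a$ into the sum of those with $c_1<a$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{wreath}]
By the three lemmas $M$ is a module. If $q=1$, then $S_i=T_i$ and $T_0=\Omega$, which gives the second statement.

Now take $R=\mathbb Z[q^{\pm1},Q_0^{\pm1},\dots,Q_{r-1}^{\pm1}]$ with indeterminate parameters. Over its field of fractions $M\cong\bigoplus_\mu V_\mu^{\oplus n_\mu}$ for some $n_\mu$. The identity $\chi_M=\sum n_\mu\chi_{V_\mu}$, evaluated on any word in the generators, holds in $R[\Delta^{-1}]$. It can therefore be specialized to any regular parameters. Specializing to the group algebra gives $n_\mu=1$ for all $\mu$, by Theorem \ref{caselli}.

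For regular parameters in a field $K$ the characters of the $V_\mu$ are linearly independent. So the multiplicity of each $V_\mu$ in $M$ has image $1$ in $K$, and in particular it is positive. By \eqref{count} all these multiplicities equal $1$.
\end{proof}

\section{Symmetric and antisymmetric modules}\label{sa}

Formula \eqref{Ti} uses an ordering of the roots of $f$, while the passage to $G(r,p,n)$ permutes these roots cyclically. We therefore construct modules that depend only on $f$.

Let $0\leq k\leq n/2$ and $\eta,\epsilon\in R$. Consider the following conditions on a vector $C$ in an $\HH_n$-module:
\begin{align}
T_{2i-1}C&=\eta\, C,\qquad X_{2i}C=\epsilon X_{2i-1}C&&(1\leq i\leq k),\label{R1}\\
T_{2i-1}T_{2i}C&=T_{2i+1}T_{2i}C&&(1\leq i<k),\label{R2}\\
T_iC&=qC&&(2k<i<n).\label{R3}
\end{align}
Let $\Sym^k$ be the module generated by one vector $C$ subject to these relations with $(\eta,\epsilon)=(-1,q^{-1})$, and put $\Sym=\bigoplus_k\Sym^k$. If $n=2k$ and $f\in R[t^2]$, let $\Asym$ be the module defined in the same way with $(\eta,\epsilon)=(q,-1)$.

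Let $w\in S_n$ be an involution with $k$ cycles of length two. There is a unique $u=u_w\in S_n$ such that
\begin{itemize}
\item the $2$-cycles of $w$ are the $(u(2i-1),u(2i))$, with $u(2i-1)<u(2i)$;
\item $u(2)<u(4)<\dots<u(2k)$ and $u(2k+1)<u(2k+2)<\dots<u(n)$.
\end{itemize}
For $\mathbf a=(a_1,\dots,a_{n-k})$ with $0\leq a_i<r$ we set
\[
C_{w,\mathbf a}=T_{u_w}\,X_1^{a_1}X_3^{a_2}\cdots X_{2k-1}^{a_k}\;X_{2k+1}^{a_{k+1}}X_{2k+2}^{a_{k+2}}\cdots X_n^{a_{n-k}}\,C.
\]
There is one exponent for each cycle of $w$. So the vectors $C_{w,\mathbf a}$ of $\Sym$ are indexed by the symmetric matrices in $G(r,n)$, and those of $\Asym$ by the antisymmetric ones.

\begin{thm}\label{free}
The modules $\Sym^k$ and $\Asym$ are free over $R$, and the vectors $C_{w,\mathbf a}$ form bases. For regular parameters:
\begin{enumerate}
\item $\Sym^k$ is the direct sum of the $V_\mu$ such that $\mu$ has $n-2k$ columns of odd length in total;
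\item $\Asym$ is the direct sum of the $V_\mu$ with $\mu$ doubled, the roots of $f$ being numbered so that $Q_{a+r/2}=-Q_a$.
\end{enumerate}
In particular $\Sym$ is a model of $\HH_n$.
\end{thm}

We first show that the given vectors span, and then exhibit enough quotients to force their independence. Splitting off a coset representative of $S_{m-1}$ in Theorem \ref{basis} gives
\begin{equation}\label{tower}
\HH_m=\sum_{j=1}^m\sum_{a=0}^{r-1}T_jT_{j+1}\cdots T_{m-1}X_m^a\,\HH_{m-1}.
\end{equation}
Together with \eqref{bern}, this implies for $m\geq2$ that
\begin{equation}\label{double}
\HH_m=R[X_m]\,\HH_{m-1}+\HH_{m-1}T_{m-1}\HH_{m-1}.
\end{equation}

\begin{lem}\label{step}
If $C$ satisfies \eqref{R1} and \eqref{R2}, then $\HH_{2i}C=\HH_{2i-1}C$ for $1\leq i\leq k$.
\end{lem}
\begin{proof}
We use induction on $i$. Put $m=2i$. It is enough to show that $T_{m-1}$ preserves $\HH_{m-1}C$.

Let $g\in R[X_{m-1}]$ and $h\in\HH_{m-2}$. By \eqref{bern} and \eqref{R1},
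\[
T_{m-1}\,gh\,C=h\,T_{m-1}\,g\,C\in h\,R[X_{m-1},X_m]\,C=h\,R[X_{m-1}]\,C.
\]
This settles the case $i=1$. For $i\geq2$, by \eqref{double}, it remains to treat the vectors $hT_{m-2}h'C$ with $h,h'\in\HH_{m-2}$. By induction we may take $h'\in\HH_{m-3}$, so that $h'$ commutes with $T_{m-2}$ and $T_{m-1}$. Then \eqref{R2} gives
\[
T_{m-1}\,hT_{m-2}h'C=hh'\,T_{m-1}T_{m-2}C=hh'\,T_{m-3}T_{m-2}C\in\HH_{m-1}C.\qedhere
\]
\end{proof}

\begin{prop}\label{span}
The vectors $C_{w,\mathbf a}$ span $\Sym^k$ and $\Asym$ over $R$.
\end{prop}
\begin{proof}
Apply Lemma \ref{step} and \eqref{tower} alternately, for $i=k,k-1,\dots,1$. This shows that $\HH_{2k}C$ is spanned by the vectors
\[
\gamma_k\cdots\gamma_1\,X_1^{a_1}X_3^{a_2}\cdots X_{2k-1}^{a_k}C,
\]
where $\gamma_i=T_{j_i}T_{j_i+1}\cdots T_{2i-2}$ with $1\leq j_i\leq2i-1$, and $0\leq a_i<r$. The products $\gamma_k\cdots\gamma_1$ are exactly the $T_{u_w}$ for the fixed-point-free involutions $w\in S_{2k}$.

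Let $H'$ be the algebra generated by $T_{2k+1},\dots,T_{n-1}$. By Theorem \ref{basis} and \eqref{bern}, $\HH_n$ is the sum of the subspaces
\[
T_d\,X_{2k+1}^{a_{k+1}}\cdots X_n^{a_{n-k}}\,\HH_{2k}H'.
\]
Here $0\leq a_i<r$, and $d$ runs over the shortest representatives of the left cosets of $S_{2k}\times S_{n-2k}$. The variables $X_{2k+1},\dots,X_n$ commute with $\HH_{2k}$, and $H'$ acts on $C$ by scalars by \eqref{R3}. The result follows.
\end{proof}

Let the parameters now be regular. We construct a solution of \eqref{R1}--\eqref{R3} in each module $V_\mu$ listed in Theorem \ref{free}. To do so we group $2k$ cells of $\mu$ into $k$ \emph{blocks} of two cells.
\begin{itemize}
\item In the \emph{symmetric case}, $\mu$ has $n-2k$ odd columns. Remove the bottom cell of each of them and tile what is left by vertical dominoes. These are the blocks. In a block $\{\alpha,\alpha'\}$, the letter $\alpha$ always denotes the upper cell.
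\item In the \emph{antisymmetric case}, $\mu$ is doubled. A block $\{\alpha,\alpha'\}$ consists of two cells in the same position of $\mu^{(a)}$ and $\mu^{(a+r/2)}$, in either order.
\end{itemize}
In both cases $x(\alpha')=\epsilon\, x(\alpha)$. For two blocks $b=\{\alpha,\alpha'\}$ and $c=\{\beta,\beta'\}$ we have
\begin{equation}\label{shift}
A(\alpha',\beta')=A(\alpha,\beta),\qquad B(\alpha',\beta')=B(\alpha,\beta)
\end{equation}
whenever these are defined. Call $b$ and $c$ \emph{independent} if each cell of $b$ is incomparable with each cell of $c$, and put in this case
\[
\Gamma(b,c)=B(\alpha,\beta)B(\alpha',\beta).
\]
This is non-zero by \eqref{AB}. In the antisymmetric case \eqref{shift} shows that it does not depend on the order of the cells within the blocks.

Let $\mathcal T$ be the set of standard tableaux $P$ of shape $\mu$ such that $b_i=\{P(2i-1),P(2i)\}$ is a block for each $i\leq k$. This set is not empty. We define
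\[
C_\mu=\sum_{P\in\mathcal T}\kappa_P\,e_P,\qquad
\kappa_P=\prod_{\substack{i<j\\ b_i,\,b_j\text{ independent}}}\Gamma(b_i,b_j)^{-1}.
\]

\begin{lem}\label{vector}
The vector $C_\mu\neq0$ satisfies \eqref{R1}--\eqref{R3}, with $(\eta,\epsilon)=(-1,q^{-1})$ in the symmetric case and $(\eta,\epsilon)=(q,-1)$ in the antisymmetric case.
\end{lem}
\begin{proof}
The relations $X_{2i}C_\mu=\epsilon X_{2i-1}C_\mu$ hold term by term. So do the relations $T_{2i-1}C_\mu=-C_\mu$ in the symmetric case.

Next let $j>2k$ in the symmetric case, or let $j$ be odd in the antisymmetric case, and let $P\in\mathcal T$. If $s_jP$ is standard, it belongs to $\mathcal T$ and $\kappa_{s_jP}=\kappa_P$. By \eqref{AB}, $T_j$ multiplies $e_P+e_{s_jP}$ by $q$. If $s_jP$ is not standard, then $P(j)$ and $P(j+1)$ are two of the removed cells. They lie in different columns, hence in the same row, and $T_je_P=qe_P$. This proves \eqref{R1} and \eqref{R3}.

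For \eqref{R2} fix $i<k$. To shorten the notation we write $1,2,3,4$ for the indices $2i-1,\dots,2i+2$, and we describe a tableau by its cells in these four places, the other places being unchanged. Let $P=(\alpha,\alpha',\beta,\beta')\in\mathcal T$, with blocks $b=\{\alpha,\alpha'\}$ and $c=\{\beta,\beta'\}$. Then $T_2C_\mu=D_1+D_2$, where
\[
D_1=\sum_{P\in\mathcal T}\kappa_PA(\alpha',\beta)\,e_P,\qquad
D_2=\sum_{P\in\mathcal T}\kappa_PB(\alpha',\beta)\,e_{s_2P}.
\]
We show that $T_1-T_3$ kills both sums.

In the symmetric case $(T_1-T_3)e_P=0$ for $P\in\mathcal T$. In the antisymmetric case $(T_1-T_3)e_P=\frac{q+1}2(e_{s_1P}-e_{s_3P})$; here $2\neq0$ because $Q_a\neq Q_{a+r/2}$. The coefficient of $e_P$ in $(T_1-T_3)D_1$ is then
\[
\tfrac{q+1}2\,\kappa_P\big(A(\alpha,\beta)-A(\alpha',\beta')\big),
\]
which vanishes by \eqref{shift}.

Now consider $D_2$. If $s_2P=(\alpha,\beta,\alpha',\beta')$ is standard, the diagonal terms of $T_1$ and $T_3$ on $e_{s_2P}$ cancel by \eqref{shift}. So $P$ contributes to $(T_1-T_3)D_2$ the vector
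\begin{equation}\label{contr}
\kappa_P\,B(\alpha',\beta)B(\alpha,\beta)\big(e_{(\beta,\alpha,\alpha',\beta')}-e_{(\alpha,\beta,\beta',\alpha')}\big).
\end{equation}
Suppose that $b$ and $c$ are not independent. The definition of the blocks shows that either $\alpha'<\beta$, or both $\alpha<\beta$ and $\alpha'<\beta'$. In the first case $e_{s_2P}=0$, and in the second neither tableau in \eqref{contr} is standard. Thus $P$ contributes nothing.

Suppose that $b$ and $c$ are independent. Then $P'=(\beta,\beta',\alpha,\alpha')$ is also in $\mathcal T$, and $\kappa_P\Gamma(b,c)=\kappa_{P'}\Gamma(c,b)$. In passing from $P$ to $P'$ the two tableaux in \eqref{contr} are exchanged. So the contributions of $P$ and $P'$ cancel.
\end{proof}

\begin{proof}[Proof of Theorem \ref{free}]
Let the parameters be regular. By Lemma \ref{vector}, sending $C$ to $\sum C_\mu$ defines a homomorphism from $\Sym^k$, or from $\Asym$, to the direct sum in the statement. It is surjective, because the $C_\mu$ are non-zero and the $V_\mu$ are irreducible and pairwise non-isomorphic.

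By Proposition \ref{span}, $\Sym$ is spanned by $|I(r,n)|$ vectors and $\Asym$ by $r^k(2k-1)!!$ vectors. Comparing with \eqref{count}, we see that all these homomorphisms are isomorphisms and that the spanning vectors are independent.

Next let $R$ be the universal ring, in which $q$ and the coefficients of $f$ are indeterminates and $q$ and $f(0)$ are inverted. For $\Asym$ we use only the coefficients of even degree. Over a splitting field of $f$ the parameters are regular, since the roots are distinct and $q$ is transcendental over the field they generate. So the spanning vectors are independent over $R$. Finally, modules given by generators and relations commute with base change, which gives the result for every ring.
\end{proof}

\section{Models}\label{models}

From now on $f\in R[t^p]$. The algebra $\HH_n$ is graded by $\mathbb Z/p\mathbb Z$, with $T_0$ in degree $1$ and the other generators in degree $0$. Its part of degree $0$ is the Hecke algebra $\HH(r,p,n)$ of $G(r,p,n)$ studied by Ariki \cite{Ar2}; see also \cite{RR}. For $R=\mathbb C$, $q=1$ and $f=t^r-1$ it is the group algebra of $G(r,p,n)$. (For $n=2$ and $p$ even there is a version of this algebra with one more parameter, which we do not treat.)

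The relations \eqref{R1}--\eqref{R3} are homogeneous. Hence $\Sym$ and $\Asym$ are graded, with $C_{w,\mathbf a}$ in degree $\sum a_i$. Their parts $\Sym_j$ and $\Asym_j$ of degree $j$ are $\HH(r,p,n)$-modules. We can now state the main result.

\begin{thm}\label{main}
Let $G(r,p,n)$ be involutory, and put
\[
M(r,p,n)=\begin{cases}\Sym_0&\text{if }\GCD(p,n)=1,\\ \Sym_0\oplus\Asym_1&\text{if }\GCD(p,n)=2.\end{cases}
\]
Over any ring $R$, the $\HH(r,p,n)$-module $M(r,p,n)$ is $R$-free, with basis the vectors $C_{w,\mathbf a}$ of the indicated degrees. For each involution $w\in S_n$, the number of these vectors equals the number of absolute involutions of $G(r,p,n)^*$ with underlying permutation $w$. For all regular parameters $M(r,p,n)$ is a model of $\HH(r,p,n)$.
\end{thm}

Let the parameters be regular. The roots of $f$ are distinct and non-zero, so $K$ contains a primitive $p$-th root of unity $\omega$. We number the roots so that $Q_{a+r/p}=\omega Q_a$.

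Let $\theta$ move each cell from the diagram with index $a$ to the same position in the diagram with index $a-r/p$. It acts on shapes and on tableaux. It multiplies residues by $\omega^{-1}$, and so it preserves $A$ and $B$. The operator $\Theta e_P=e_{\theta P}$ on $\bigoplus_\mu V_\mu$ therefore satisfies
\begin{equation}\label{Theta}
\Theta h=\omega^jh\,\Theta\quad\text{for $h\in\HH_n$ of degree $j$},\qquad \Theta C_\mu=C_{\theta\mu}.
\end{equation}
The second identity holds in both the symmetric and the antisymmetric case.

Let $d=d(\mu)$ be the order of the stabilizer of $\mu$ in $\langle\theta\rangle$. It divides $\GCD(p,n)$. Let $V_{\mu,j}$ be the eigenspace of $\Theta^{p/d}$ in $V_\mu$ for the eigenvalue $\omega^{jp/d}$. It depends only on $j$ modulo $d$. Fix a set $\mathcal O$ of representatives of the $\theta$-orbits in $\Fer(r,n)$. The first part of the next lemma is the Clifford theory of \cite{Ar2,RR}.

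\begin{lem}\label{cliff}
\begin{enumerate}
\item The algebra $\HH(r,p,n)$ is split semisimple. The $V_{\mu,j}$, for $\mu\in\mathcal O$ and $j$ modulo $d(\mu)$, are its irreducible modules, each listed once.
\item We have $\Sym_j\cong\bigoplus_{\mu\in\mathcal O}V_{\mu,j}$. If $p$ and $n$ are even, then $\Asym_j$ is the direct sum of the $V_{\mu,j}$ with $\mu\in\mathcal O$ and $d(\mu)$ even.
\end{enumerate}
\end{lem}
\begin{proof}
By \eqref{Theta}, $\HH(r,p,n)$ is the centralizer of $\Theta$ in $\prod_\mu\End(V_\mu)$. An element of this centralizer is determined by its components at $\mu\in\mathcal O$, and these are arbitrary endomorphisms commuting with $\Theta^{p/d(\mu)}$. So the centralizer is $\prod\End(V_{\mu,j})$. Each $V_{\mu,j}$ is non-zero, because $X_1$ maps it bijectively onto $V_{\mu,j+1}$. This proves (1).

The isomorphisms in the proof of Theorem \ref{free} send each generator $C$ to a vector $\sum C_\mu$, which is fixed by $\Theta$. By \eqref{Theta} they send the part of degree $j$ onto the $\omega^j$-eigenspace of $\Theta$. Within the sum of the modules belonging to the orbit of $\mu$, this eigenspace projects isomorphically onto $V_{\mu,j}$. For even $p$ we have $Q_{a+r/2}=-Q_a$, and $\mu$ is doubled exactly when $d(\mu)$ is even. This proves (2).
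\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The basis is given by Theorem \ref{free}. If $w$ has $c$ cycles, there are $r^c/p$ vectors $C_{w,\mathbf a}$ in each degree. This is also the number of classes in $G(r,p,n)^*$ of symmetric matrices with underlying permutation $w$. The same count applies to antisymmetric matrices. These give absolute involutions precisely when $p$ is even and $w$ has no fixed point, which for an involutory group forces $\GCD(p,n)=2$.

For regular parameters, Lemma \ref{cliff} shows that $\Sym_0$ contains each $V_{\mu,0}$ once. If $\GCD(p,n)=1$, all $d(\mu)$ equal $1$ and there are no other irreducible modules. If $\GCD(p,n)=2$, the remaining ones are the $V_{\mu,1}$ with $d(\mu)=2$, and their sum is $\Asym_1$.
\end{proof}

At $q=1$ and $f=t^r-1$, the dual group appears through a discrete Fourier transform. For a color vector $\mathbf z$, the sum $\sum_{\mathbf a}\zeta^{-\mathbf a\cdot\mathbf z}C_{w,\mathbf a}$ is an eigenvector of all diagonal matrices. Its weight is the list of colors of a symmetric or antisymmetric matrix with underlying permutation $w$. If the sum is restricted to one degree, adding $r/p$ to all entries of $\mathbf z$ changes it only by a scalar. So the resulting lines are indexed by the absolute involutions of $G(r,p,n)^*$, as in \cite[Theorem 5.4]{Ca}.

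When $\delta=\GCD(p,n)>2$ there are too few absolute involutions to index a basis of a model \cite[\S4]{Ca}. A model can still be extracted from $\Sym$. Let $\sigma_i$ be the $i$-th elementary symmetric polynomial in $X_1,\dots,X_n$. It is central and homogeneous. For $e\mid\delta$ we define the graded module
\[
\Sym^{(e)}=\Sym\Big/\sum_{e\nmid i}\sigma_i\,\Sym.
\]
Write $\delta=\prod_\ell\ell^{c_\ell}$ with distinct primes $\ell$. For $0\leq j<\delta$ put $e(j)=\prod_\ell\ell^{b_\ell}$, where $b_\ell\geq0$ is minimal such that the remainder of $j$ modulo $\ell^{c_\ell}$ is less than $\ell^{b_\ell}$.

\begin{thm}\label{all}
For any $G(r,p,n)$ and all regular parameters with $q\neq1$, the module
\[
\bigoplus_{j=0}^{\delta-1}\big(\Sym^{(e(j))}\big)_j
\]
is a model of $\HH(r,p,n)$.
\end{thm}
\begin{proof}
The $\sigma_i$ with $e\nmid i$ all vanish on $V_\mu$ if and only if the multiset of residues of $\mu$ is invariant under multiplication by $\omega^{p/e}$. This says that $\mu$ and $\theta^{p/e}\mu$ have the same residues. For $q\neq1$ and non-zero $Q_a$, two Specht modules with the same multiset of residues lie in the same block \cite{LM}. Since $\HH_n$ is semisimple, the condition is equivalent to $\theta^{p/e}\mu=\mu$, that is, to $e\mid d(\mu)$.

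As in Lemma \ref{cliff}, $(\Sym^{(e)})_j$ is thus the sum of the $V_{\mu,j}$ with $\mu\in\mathcal O$ and $e\mid d(\mu)$. Now let $d=\prod_\ell\ell^{d_\ell}$ divide $\delta$. The integers $j$ with $e(j)\mid d$ are those whose remainder modulo $\ell^{c_\ell}$ is less than $\ell^{d_\ell}$ for each $\ell$. By the Chinese remainder theorem they form a complete system of residues modulo $d$. Hence every irreducible module occurs exactly once.
\end{proof}

The modules $\Sym^k$ remain free when the algebra is not semisimple, and one may ask what replaces their decomposition. For the symmetric group, Paget \cite{P} showed that the permutation module on fixed-point-free involutions has a Specht filtration over any field. This suggests the following statement, which we have not proved.

\begin{conj}
If $f$ splits over $R$, then $\Sym^k$ has a filtration whose quotients are the Specht modules indexed by the $\mu\in\Fer(r,n)$ with $n-2k$ odd columns, each occurring once.
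\end{conj}

\end{document}
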